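\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{conjecture}[theorem]{Conjecture}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\HF}{\mathit{HF}}
\newcommand{\HSW}{\mathit{HSW}}
\newcommand{\CFK}{\mathit{CFK}}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\lev}{lev}

\title{Rank-expanding satellites, equivariant linking, and iterated Whitehead doubles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

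\begin{abstract}
We prove that a winding number zero satellite operator is rank-expanding on the smooth concordance group whenever the equivariant self-linking of its axis is non-zero. This removes the rational unknotting hypothesis from a theorem of Dai, Hedden, Mallick, and Stoffregen, and weakens their linking hypothesis. The proof rests on a general criterion: a set of knots has infinite rank if its slice genera are bounded and the correction terms of its $p$-fold branched covers are not. A separate argument with singular instantons treats many patterns whose self-linking vanishes. In particular, every iterated Whitehead doubling operator is rank-expanding.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:1}

Let $\cC$ be the smooth knot concordance group. The \emph{rank} of a set of knots is the rank of the subgroup of $\cC$ that it generates. Following \cite{DHMS}, we call a pattern $P\subset S^1\times D^2$ \emph{rank-expanding along $K$} if $\{P(nK)\}_{n\in\Z}$ has infinite rank, and \emph{rank-expanding} if this holds for some $K$. Our subject is a conjecture of Hedden and Pinz\'on-Caicedo.

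\begin{conjecture}[{\cite[Conjecture 4]{HPC}}]\label{conj}
A winding number zero pattern that acts non-constantly on $\cC$ is rank-expanding.
\end{conjecture}

Dai, Hedden, Mallick, and Stoffregen \cite[Theorem 1.7]{DHMS} proved this under two assumptions: that one proper rational tangle replacement unknots $P$ in the solid torus, and that a linking number in the double branched cover is non-zero. Livingston \cite{Liv} then found rank-expanding operators in the topological category.

The weaker statement that $P(\cC)$ has infinite rank is known in greater generality. It holds under the linking condition alone \cite[Theorem 3]{HPC}. It also holds when the axis has non-zero Blanchfield self-pairing \cite{CK}, and for unknotted patterns satisfying a quasipositivity condition \cite[Theorem 1.11]{DISST}. We show that for winding number zero patterns each of these three conditions implies rank expansion. One consequence is the following.

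\begin{corollary}\label{cor:wh}
Let $D$ be the untwisted Whitehead doubling operator. Then $D^k$ is rank-expanding for every $k\geq 1$.
\end{corollary}

The case $k=1$ is due to \cite{DHMS}.

\subsection{Main theorems}
Write $O$ for the unknot. Let $P$ have winding number zero, and let $\eta\subset S^3-P(O)$ be its axis, that is, the meridian of the solid torus. The equivariant linking number of $\eta$ with its zero-framed pushoff, taken in the infinite cyclic cover of $S^3-P(O)$, is a rational function
\[
\lambda_P(t)\in\Q(t).
\]
Up to convention, it is the $\eta$-function of Kojima and Yamasaki \cite{KY}. The linking condition of \cite{HPC,DHMS} says that $\lambda_P(-1)\neq0$. The Blanchfield condition of \cite{CK} says that $\lambda_P$ is not a Laurent polynomial.

\begin{theorem}\label{thm:main}
Every winding number zero pattern with $\lambda_P\neq0$ is rank-expanding. It is rank-expanding along any knot that can be turned into $T_{2,3}$ by changing positive crossings to negative ones.
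\end{theorem}

These companions include all nontrivial positive knots \cite{PT}. Under a sign condition we can allow many more. For a prime $p$, let $\Lambda_p(P)$ be the $p\times p$ rational linking matrix of the lifts of $\eta$ to the branched cover $\Sigma_p(P(O))$, with the lifted zero framings.

\begin{theorem}\label{thm:semi}
Let $P$ have winding number zero, and suppose that $\Lambda_p(P)$ is non-zero and semidefinite for some prime $p$. Compute $V_0$ over $\F_p$.
\begin{enumerate}
\item $P$ is rank-expanding along every $K$ for which $\{V_0(nK)\}_{n\in\Z}$ is unbounded.
\item If $\Lambda_p(P)$ is negative semidefinite and $V_0(K_n\#K_n)$ is unbounded, then $\{P(K_n)\}$ has infinite rank.
\end{enumerate}
In particular, if $\lambda_P(-1)\neq0$, then $P$ is rank-expanding along every knot with $\Upsilon_K\not\equiv0$, and hence along every knot with $\tau(K)\neq0$.
\end{theorem}

The case $p=2$ contains Theorems 1.7 and 1.9 of \cite{DHMS}. Indeed, their patterns with positive surgery coefficient have $\Lambda_2$ non-zero and negative semidefinite (see \cite[Remark 3.5]{DHMS}). Their companions satisfy $V_0(K_n)-V_0(-K_n)\to\infty$, and subadditivity gives $V_0(K\#K)\geq V_0(K)-V_0(-K)$.

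Both theorems come from a criterion that does not mention satellites. Let $d_p(K)$ be the correction term over $\F_p$ of $\Sigma_p(K)$ in its canonical spin$^c$ structure.

\begin{theorem}\label{thm:genus}
Let $p$ be prime and let $H\subset\cC$ be a subgroup of finite rank. There is a constant $C$ such that $|d_p(K)|\leq C\,g_4(K)$ for all $K\in H$. Thus a set of knots on which $g_4$ is bounded and $d_p$ is unbounded has infinite rank.
\end{theorem}

A composite of two winding number zero patterns has $\lambda_P=0$, so Corollary~\ref{cor:wh} needs a different method. Let $\tilde s\colon\cC\to\Z$ be the instanton homomorphism of \cite{DISST}. It equals $g_4$ on quasipositive knots.

\begin{theorem}\label{thm:inst}
Let $P$ be a pattern of even winding number with $P(O)$ unknotted. If $\tilde s(P(K_0))\neq0$ for some knot $K_0$, then $P$ is rank-expanding along infinitely many torus knots.
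\end{theorem}

We do not prove Conjecture~\ref{conj} in full. A counterexample would have $\lambda_P=0$, and if $P(O)$ were unknotted it would also have $\tilde s\circ P\equiv0$.

\subsection{Overview}
A winding number zero pattern bounds a surface in the solid torus, so $g_4$ is bounded on its image. By Theorem~\ref{thm:genus}, it is then enough to show that $d_p(P(nK))$ is unbounded. We do this by comparing $\Sigma_p(P(nK))$ with simple model manifolds. Up to a constant, the comparison depends only on linking matrices, which is why no unknotting hypothesis is needed.

For Theorem~\ref{thm:inst} we show that the filtered instanton invariant $r_0(P(nT))$ drops infinitely often, for a suitable torus knot $T$. If it did not, certain cobordisms would carry index zero instantons of arbitrarily small energy. We exclude these by computing their index in terms of the Levine--Tristram signature of $T$.

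\subsection{Comparison with other techniques}
The order of $U$-torsion is used to detect infinite rank in \cite{DHM,DHMS}, by way of involutive Heegaard Floer homology. We combine it instead with the equivariant correction terms of Baraglia and Hekmati \cite{BH1,BH2}, so that only the ordinary $d$-invariant has to be estimated. Our comparison cobordism generalizes those of \cite{HPC,DHMS}. Unlike \cite[Theorem 1.10]{DHMS}, our results do not produce summands. Unlike \cite{Liv,CK}, they concern only smooth concordance.

The deduction of independence from decreasing values of $r_0$ is due to Nozaki, Sato, and Taniguchi \cite{NST}. It was adapted to knots in \cite{DISST}, where $D^k$ is shown to have infinite rank. In those papers and in \cite{So}, strict decrease comes from cobordisms with no irreducible flat connections, and the torus knot in the companion changes at each step. Our cobordisms from $P(mT)$ to $P(nT)$ do carry irreducible flat connections, and the index computation is what replaces their absence.

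\subsection*{Organization}
Section~\ref{sec:2} collects background. Theorem~\ref{thm:genus} is proved in Section~\ref{sec:3}, Theorems~\ref{thm:main} and~\ref{thm:semi} in Section~\ref{sec:4}, and Theorem~\ref{thm:inst} and Corollary~\ref{cor:wh} in Section~\ref{sec:5}.

\section{Background}\label{sec:2}

The reversed mirror $-P$ of a pattern satisfies $(-P)(-K)=-P(K)$. Hence $P$ and $-P$ are rank-expanding along the same knots. Passing to $-P$ changes the signs of $\lambda_P$ and $\Lambda_p(P)$.

\subsection{Equivariant linking}
The following is standard.

\begin{lemma}\label{lem:link}
Let $P$ have winding number zero and let $p$ be prime. Then $\Lambda_p(P)=\lambda_P(\Pi)$, where $\Pi$ is the cyclic permutation matrix of size $p$. If $\Lambda_p(P)\neq0$, its kernel is spanned by $(1,\dots,1)$. If $\lambda_P\neq0$, then $\Lambda_p(P)\neq0$ for all large $p$.
\end{lemma}

\begin{proof}
Unknot $P(O)$ by surgery on crossing circles. This presents $S^3-P(O)$ as surgery on a link in $S^1\times\R^2$ whose components, like $\eta$, are null-homotopic. Write the equivariant linking matrix of this link together with $\eta$ as
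$\left(\begin{smallmatrix}A&v\\ v^*&a\end{smallmatrix}\right)$, with entries in $\Z[t^{\pm1}]$. The formula for linking numbers after surgery gives $\lambda_P=a-v^*A^{-1}v$.

Substituting $\Pi$ for $t$ gives the linking matrix of the lifted diagram for $\Sigma_p(P(O))$. This is a rational homology sphere, so $A(\Pi)$ is invertible, and the same formula gives $\Lambda_p(P)=\lambda_P(\Pi)$. Now $\lambda_P(1)=0$ because $\eta$ is zero-framed. The second claim follows because $(1,\dots,1)^\perp$ is an irreducible rational representation of $\Z/p$. The third holds because a non-zero rational function has finitely many zeros.
\end{proof}

In particular, $\Lambda_2(P)$ is always semidefinite, and is non-zero exactly when $\lambda_P(-1)\neq0$.

\subsection{Correction terms}
In Sections~\ref{sec:3} and~\ref{sec:4}, Floer homology has coefficients in $\F=\F_p$. The canonical spin$^c$ structure $\s_0$ on $\Sigma_p(K)$ is the unique extension of the one pulled back from $S^3-K$. The map $d_p(K)=d(\Sigma_p(K),\s_0)$ is a homomorphism $\cC\to\Q$ \cite{MO,Jab}.

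Let $N_p(K)$ be the least $N\geq0$ such that $U^N$ annihilates $\HF_{\mathrm{red}}(\Sigma_p(K),\s_0)$. Duality and the K\"unneth formula give
\begin{equation}\label{eq:N}
N_p(-K)=N_p(K),\qquad N_p(K\#K')\leq\max\{N_p(K),N_p(K')\}.
\end{equation}

The surgery formula of Ni and Wu \cite{NW}, with the inequality $V_s\geq V_0-s$ for $s\geq0$, gives
\begin{equation}\label{eq:NW}
d(S^3_{1/2}(K))=-2V_0(K),\qquad d(S^3_N(K),\s)\leq C_N-2V_0(K).
\end{equation}
Here $N$ is a positive integer, $\s$ is arbitrary, and $C_N$ depends only on $N$.

We also use the twisted correction term $\underline d$ of Behrens and Golla \cite[Sections 3 and 4]{BG}. It is defined for torsion spin$^c$ structures on closed $3$-manifolds, is additive under connected sum, and equals $d$ on rational homology spheres. Let $(W,\s)$ be a cobordism with $b^+(W)=0$ from a rational homology sphere $Y$ to a connected manifold $Y'$, with $\s|_{Y'}$ torsion. Then
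\begin{equation}\label{eq:BG}
c_1(\s)^2+b^-(W)\leq4\underline d(Y',\s)+2b_1(Y')-4d(Y,\s).
\end{equation}

\subsection{Equivariant Seiberg--Witten--Floer cohomology}\label{sec:BH}
Put $G=\Z/p$ and $Y=\Sigma_p(K)$. Let $\sigma^{(p)}(K)$ be the sum of the Levine--Tristram signatures of $K$ at the nontrivial $p$th roots of unity, so that $|\sigma^{(p)}(K)|\leq2(p-1)g_4(K)$. We need the following results of Baraglia and Hekmati; see \cite{BH1} and \cite[Sections 2 and 3.1]{BH2}.

\begin{enumerate}
\item[(S1)] The $\F[U]$-module $\HSW^*(Y,\s_0)$ is dual to $\HF^+(Y,\s_0)$, with $\deg U=2$. Its torsion submodule is annihilated by $U^{N_p(K)}$, and the quotient by torsion is free on one generator of degree $d_p(K)$.
\item[(S2)] The equivariant group $\HSW^*_G(Y,\s_0)$ has a filtration $\cF_0\supset\cF_1\supset\cdots$, with $\cF_0$ the whole group. There is a spectral sequence of $\F[U]$-modules with
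\[
E_2^k=H^k(G;\HSW^*(Y,\s_0)),\qquad E_\infty^k=\cF_k/\cF_{k+1}.
\]
\item[(S3)] The localization $U^{-1}\HSW_G^*(Y,\s_0)$ is free of rank one over $H^*(G;\F)[U^{\pm1}]$. This identification comes from restricting to the $S^1$-fixed sphere. Thus, after inverting $U$, the spectral sequence collapses at $E_2$ and the filtration is by degree in $H^*(G;\F)$.
\item[(S4)] Let $m\geq(p-1)g_4(K)-\sigma^{(p)}(K)/2$ be even. There is a class of degree $m-\sigma^{(p)}(K)/4$ whose localization lies in $U^{-1}\cF_m$ but not in $U^{-1}\cF_{m+1}$.
\end{enumerate}
Statement (S4) is the equality $\delta_j^{(p)}(K)=-\sigma^{(p)}(K)/2$ of \cite[Section 2.3]{BH2} with the definition written out. Here $j=m$ for $p=2$ and $j=m/2$ for odd $p$.

\subsection{Filtered singular instanton homology}\label{sec:r0}
We use the invariant $r_0(K)\in(0,\infty]$ of \cite[Section 5]{DISST}, which is built on \cite{DS}, only for knots of signature zero.

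Consider the Chern--Simons functional on $SU(2)$-connections singular along $K$ with traceless meridional holonomy. Its critical values form a closed discrete subset of $\R$. Up to gauge, its critical set consists of one nondegenerate reducible and the compact space $\cR(K)$ of conjugacy classes of irreducible traceless representations.

A sequence of perturbations $\pi_i\to0$ gives complexes $(C^i(K),\partial)$, with the local coefficients of \cite{DISST}. They are generated by lifts of irreducible perturbed critical points. The \emph{level} $\lev$ of a chain is the largest perturbed Chern--Simons value among its generators. Counting instantons that leave the reducible gives a cycle $\delta_2(1)\in C^i(K)$. If $r>0$ and $-r$ is not a critical value, then $r<r_0(K)$ if and only if, for all large $i$, there are chains $\alpha_i$ with
\begin{equation}\label{eq:r0}
\lev(\alpha_i)\leq o(1),\qquad \lev(\delta_2(1)-\partial\alpha_i)<-r.
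\end{equation}
We use the following properties.

\begin{enumerate}
\item[(I1)] $r_0$ is a concordance invariant, $r_0(O)=\infty$, and $r_0(K\#K')\geq\min\{r_0(K),r_0(K')\}$.
\item[(I2)] Suppose that $\sigma(K)=\sigma(K')=0$ and that there is a null-homologous annulus from $K$ to $K'$ in $(S^3\times I)\#k\overline{\mathbb{CP}}{}^2$. Counting index zero perturbed instantons gives chain maps $\Phi_i\colon C^i(K)\to C^i(K')$ that raise level by at most $o(1)$. They send $\delta_2(1)$ to $\delta_2(1)$ plus the boundary of a chain of level at most $o(1)$. Hence $r_0(K)\leq r_0(K')$.
\item[(I3)] If $\sigma(K)=0$ and $\tilde s(K)\neq0$, then $r_0(K)$ or $r_0(-K)$ is finite.
\end{enumerate}

Finally, the traceless theory is \emph{monotone} \cite{KM,DS}. For connections with fixed limits, the topological energy takes values in a coset of $\frac12\Z$ and determines the index.

\section{Proof of Theorem \ref{thm:genus}}\label{sec:3}

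\begin{lemma}\label{lem:key}
For every knot $K$ and prime $p$,
\[
\left|d_p(K)+\tfrac14\sigma^{(p)}(K)\right|\leq4(p-1)\,N_p(K)\,g_4(K).
\]
\end{lemma}

\begin{proof}
Write $N=N_p(K)$. By (S1) there is an exact sequence of $G$-modules
\[
0\to\mathrm{Tors}\to\HSW^*(Y,\s_0)\to\F[U]\to0,
\]
and $G$ acts trivially on the last term. An element of $E_2^k$ either comes from $H^k(G;\mathrm{Tors})$ or has non-zero image in the free module $H^k(G;\F[U])$. Thus the torsion of $E_2^k$ is annihilated by $U^N$, and every homogeneous non-torsion element has total degree at least $d_p(K)+k$. By (S3), all boundaries in the spectral sequence are torsion. So $E_\infty^k$ is a submodule of $E_2^k$ modulo a torsion submodule, and both statements hold for $E_\infty^k$ as well.

Set $m=2(p-1)g_4(K)$ and let $x$ be the class given by (S4). We claim that $U^{kN}x\in\cF_k$ for $0\leq k\leq m$. This is clear for $k=0$. Suppose it holds for some $k<m$. The localization of $x$ lies in $U^{-1}\cF_{k+1}$, so the image of $U^{kN}x$ in $E_\infty^k$ is torsion. It is therefore killed by $U^N$, which proves the claim for $k+1$.

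The image of $U^{mN}x$ in $E_\infty^m$ is not torsion, since the localization of $x$ is not in $U^{-1}\cF_{m+1}$. Comparing degrees gives
\[
m-\tfrac14\sigma^{(p)}(K)+2mN\geq d_p(K)+m.
\]
This is one half of the inequality. Applying it to $-K$ gives the other.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:genus}]
Choose knots $J_1,\dots,J_r$ that span $H\otimes\Q$, and choose $N\geq0$ with $N\geq N_p(J_i)$ for all $i$. If $K\in H$, then some positive multiple $cK$ is concordant to a connected sum $J$ of copies of the $\pm J_i$. By \eqref{eq:N}, $N_p(J)\leq N$. With $C=(p-1)(4N+\frac12)$, Lemma~\ref{lem:key} gives
\[
c\,|d_p(K)|=|d_p(J)|\leq C\,g_4(J)\leq C\,c\,g_4(K).
\]
Now divide by $c$.
\end{proof}

\section{Proof of Theorems \ref{thm:main} and \ref{thm:semi}}\label{sec:4}

\subsection{Construction of the cobordism}
A \emph{marked manifold} is a spin rational homology sphere $Y$ with an oriented framed link $\eta_1\cup\dots\cup\eta_q$. We require each framing curve, as a curve on $\partial\nu(\eta_i)$, to inherit the bounding spin structure.

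Given knots $\mathbf K=(K_1,\dots,K_q)$, form $Y(\mathbf K)$ by replacing $\nu(\eta_i)$ with the exterior $E(K_i)$. The meridian of $K_i$ is glued to the framing curve, and its longitude to the meridian of $\eta_i$. This is a rational homology sphere. It has a unique spin structure that agrees with the given one outside the link and with that of $S^3$ on each $E(K_i)$. We compute $d(Y(\mathbf K))$ in this spin structure.

We have two sources of marked manifolds. The first is $Y=\Sigma_p(P(O))$, marked by the lifts of $\eta$, for which
\begin{equation}\label{eq:cover}
Y(K,\dots,K)=\Sigma_p(P(K)),\qquad d(Y(K,\dots,K))=d_p(P(K)).
\end{equation}
To obtain the spin structure, pull back that of $S^3$ to the complement of the branch set. If $p=2$, twist it by the mod $2$ reduction of the generator of the first integral cohomology of this complement. The result extends over the branch set. It induces $\s_0$, since the twisting class is integral. It is standard on each copy of $E(K)$, since the winding number is zero.

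The second source is surgery on a link in $S^3$ with coefficients $a_i/b_i$, where each $a_ib_i$ is even, marked by a zero-framed link in the complement. The parity condition ensures that the spin structure of $S^3$ extends over the surgery tori.

\begin{lemma}\label{lem:cross}
If $\mathbf K'$ is obtained from $\mathbf K$ by changing positive crossings to negative ones, then $d(Y(\mathbf K))\leq d(Y(\mathbf K'))$.
\end{lemma}

\begin{proof}
One such change is effected by attaching a $(-1)$-framed $2$-handle along a crossing circle that is null-homologous in $E(K_i)$. The core of the handle and a Seifert surface in $E(K_i)$ form a closed surface of square $-1$. The spin structures on the two ends extend over its complement. Apply \eqref{eq:BG} to the resulting spin$^c$ structure, which has $c_1^2=-1$.
\end{proof}

\begin{lemma}\label{lem:compare}
Let $Y$ and $Y'$ be marked by $q$-component links with rational linking matrices $\Lambda$ and $\Lambda'$. If $\Lambda'-\Lambda$ is positive semidefinite, there is a constant $C$ such that
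\[
d(Y(\mathbf K))\leq d(Y'(\mathbf K))+C\quad\text{for all }\mathbf K.
\]
\end{lemma}

\begin{proof}
Let $M$ and $M'$ be the two link exteriors, and identify their boundaries using meridians and framings. The closed manifold $X=M\cup-M'$ does not depend on $\mathbf K$. Fix a spin structure on it extending those of $M$ and $M'$. Glue $Y'(\mathbf K)\times I$ to $X\times I$ along the copies of $M'$ in their incoming ends. The result is a spin cobordism $W$ from $Y(\mathbf K)$ to $Y'(\mathbf K)\sqcup X$.

Let $m_i$ and $f_i$ be the meridians and framing curves in $H_1(\partial M;\Q)$. The kernels of the maps to the homology of $\bigsqcup E(K_i)$, $M$, and $M'$ are spanned, respectively, by
\[
m_i,\qquad f_i-\sum_j\Lambda_{ij}m_j,\qquad f_i-\sum_j\Lambda'_{ij}m_j.
\]
By Wall's theorem \cite{Wall}, $\sigma(W)$ is the Maslov index of these Lagrangians. This is $\epsilon\sign(\Lambda-\Lambda')$ for a universal sign $\epsilon$. To find it, take $Y=S^3$ marked by a zero-framed unknot, and $Y'=S^3_2(O)$ marked by a meridian of $O$. Then $\Lambda-\Lambda'=\frac12$ and $W$ is the punctured $2$-surgery cobordism. So $\epsilon=1$, and under our hypothesis $\sigma(W)=-\rank(\Lambda'-\Lambda)$.

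By Mayer--Vietoris, the quotient of $H_2(W;\Q)$ by classes from the outgoing boundary embeds in the kernel of $H_1(M';\Q)\to H_1(X;\Q)$. The description of the Lagrangians shows that this kernel has dimension $\rank(\Lambda'-\Lambda)$. Thus $b^+(W)+b^-(W)\leq-\sigma(W)$, which forces $b^+(W)=0$.

Remove a neighborhood of an arc joining the two outgoing components, and apply \eqref{eq:BG} with $c_1=0$. The lemma follows with $C=\underline d(X)+b_1(X)/2$.
\end{proof}

\subsection{The semidefinite case}

\begin{proof}[Proof of Theorem~\ref{thm:semi}]
Suppose that $\Lambda=\Lambda_p(P)$ is negative semidefinite and non-zero. By Lemma~\ref{lem:link}, the vector $v=(1,-1,0,\dots,0)^T$ is orthogonal to $\ker\Lambda$. Hence $\Lambda'-\Lambda$ is positive semidefinite for $\Lambda'=-vv^T/N$ and some large even $N$.

The matrix $\Lambda'$ is realized by $Y'=S^3_N(O)$, marked by two oppositely oriented meridians of $O$ and a split $(p-2)$-component unlink. Here $Y'(K,\dots,K)=S^3_N(K\#K^r)$. Reversing a summand does not change $V_0$. So \eqref{eq:cover}, Lemma~\ref{lem:compare}, and \eqref{eq:NW} give
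\[
d_p(P(K))\leq C-2V_0(K\#K),
\]
with $C$ independent of $K$. Since $g_4$ is bounded on the image of $P$, Theorem~\ref{thm:genus} proves (2).

For (1), replace $P$ by $-P$ if necessary. If $V_0(nK)$ is unbounded, then so is $V_0(2nK)$, by subadditivity, and (2) applies. For the last assertion take $p=2$. The standard inequality $2V_0(nK)\geq-\Upsilon_{nK}(t)=-n\Upsilon_K(t)$ shows that $V_0(nK)$ is unbounded if $\Upsilon_K\not\equiv0$. Finally, the initial slope of $\Upsilon_K$ is $-\tau(K)$ \cite{OSS}.
\end{proof}

\subsection{The general case}
When $\Lambda_p(P)$ is indefinite, its diagonal may vanish. We then use a model with two companions, one much larger than the other. The next lemma removes the larger one.

\begin{lemma}\label{lem:dominate}
Let $J$ be a knot in an integer homology sphere $Z$. For all large $n$ and both spin$^c$ structures $\s$,
\[
d(Z_{-2}(J\#nT_{2,3}),\s)\leq d(Z)+\tfrac14.
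\]
\end{lemma}

\begin{proof}
Let $C=\CFK^\infty(Z,J\#nT_{2,3})$. Put $A_s=C\{\max(i,j-s)\geq0\}$ and $B_s=C\{i\geq0\}$, with the gradings inherited from $C$. By \cite[Theorem 1.1]{OS}, $\HF^+$ of the surgery is the homology of the cone of
\[
v+h\colon\bigoplus_sA_s\to\bigoplus_sB_s,\qquad v\colon A_s\to B_s,\quad h\colon A_s\to B_{s-2}.
\]
The parity of $s$ labels the spin$^c$ structure. The inclusion of $B_s$ induces a map of the surgery cobordism, of degree $\frac14-\frac12(s+1)^2$.

Every generator $[x,i,j]$ of the standard complex of $T_{2,3}$ has grading $i+j-1$. By the K\"unneth formula, we may assume that the generators of $C$ have grading at most $i+j-n+c$, where $c$ depends only on $(Z,J)$. The kernel of $C\to A_s$ then lies in gradings below $s-n+c$. So for large $n$,
\begin{equation}\label{eq:tower}
\HF^\infty_e(Z)\to H_e(A_s)\text{ is an isomorphism for all $s$ and all }e\geq d(Z)+s.
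\end{equation}

Fix $s_0\in\{0,-1\}$, and let $y\in H_*(B_{s_0})$ be the bottom of the tower, in grading $d(Z)$. Suppose that $y=(v+h)_*\sum a_s$ for a finite homogeneous sum over $s\equiv s_0\pmod2$. Then $a_s$ has grading
\[
e_s=d(Z)+\tfrac12\big((s+1)^2-(s_0+1)^2\big)\geq d(Z)+\max\{0,s\}.
\]
By \eqref{eq:tower}, each non-zero $a_s$ comes from $\HF^\infty(Z)$. Hence $v_*a_s$ and $h_*a_s$ are the tower elements in gradings $e_s$ and $e_{s-2}$, and both are non-zero. Taking the largest and smallest $s$ with $a_s\neq0$, we see that $(v+h)_*\sum a_s$ has at least two non-zero components. This is a contradiction.

So $y$ is non-zero in the homology of the cone. It lies in the image of every power of $U$, and its grading there is at most $d(Z)+\frac14$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Choose a prime $p$ with $\Lambda=\Lambda_p(P)\neq0$. The diagonal entries of $\Lambda$ are equal, and after replacing $P$ by $-P$ if necessary they are at most zero. The rows sum to zero, so after relabeling we have $\ell=\Lambda_{12}\neq0$. Let $Y$ be $\Sigma_p(P(O))$, marked by the first two lifts only. Let $K$ be as in the theorem and write $T=T_{2,3}$. By \eqref{eq:cover} and Lemma~\ref{lem:cross},
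\begin{equation}\label{eq:step1}
d_p(P(nK))\leq d(Y(nT,kT))\qquad\text{for }n\geq k\geq0.
\end{equation}

Choose an integer $b$ with $-2b\ell>1+\ell^2$, and a link $L_1\cup L_2\subset S^3$ with linking number $b$ and $L_2$ unknotted. Let $Y'$ be surgery on this link with coefficients $2b^2-2$ and $\frac12$, marked by the two meridians. Their linking matrix is
\[
\Lambda'=-\begin{pmatrix}2b^2-2&b\\ b&\frac12\end{pmatrix}^{-1}=\begin{pmatrix}\frac12&-b\\ -b&2b^2-2\end{pmatrix}.
\]
Our choice of $b$ says that $b^2-1>(b+\ell)^2$. So $\Lambda'$ minus the linking matrix of $Y$ is positive definite, and Lemma~\ref{lem:compare} gives
\begin{equation}\label{eq:step2}
d(Y(nT,kT))\leq d(Y'(nT,kT))+C,
\end{equation}
with $C$ independent of $n$ and $k$.

The manifold $Y'(nT,kT)$ is surgery on $(L_1\#nT)\cup(L_2\#kT)$. The second surgery gives the integer homology sphere $Z=S^3_{1/2}(kT)$, with $d(Z)=-2\lceil k/2\rceil\leq-k$. Let $J\subset Z$ be the image of $L_1$. Relative to its Seifert framing in $Z$, the remaining surgery coefficient is $(2b^2-2)-2b^2=-2$. Thus $Y'(nT,kT)=Z_{-2}(J\#nT)$.

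Fix $k$. By \eqref{eq:step1}, \eqref{eq:step2}, and Lemma~\ref{lem:dominate}, we have $d_p(P(nK))\leq C+\frac14-k$ for all large $n$. Since $k$ is arbitrary, $d_p(P(nK))\to-\infty$. Theorem~\ref{thm:genus} completes the proof.
\end{proof}

\section{Proof of Theorem \ref{thm:inst}}\label{sec:5}

Throughout this section, $P$ has even winding number and $P(O)$ is unknotted. Then $\sigma(P(K))=0$ for every $K$ \cite{Lit}. Suppose $K'$ is obtained from $K$ by changing positive crossings to negative ones. Attaching $(-1)$-framed handles along crossing circles of linking number zero gives a cobordism from $P(K)$ to $P(K')$ as in (I2). Hence
\begin{equation}\label{eq:mono}
r_0(P(K))\leq r_0(P(K')),\qquad r_0(-P(K'))\leq r_0(-P(K)),
\end{equation}
where the second inequality is the first one applied to $-P$.

\subsection{Representations}
Write $\sigma_\omega$ and $\nu_\omega$ for the Levine--Tristram signature and nullity.

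\begin{lemma}\label{lem:torus}
Let $T=T_{a,b}$ with $a,b\geq2$. Suppose a non-abelian $SU(2)$-representation of the group of $T$ sends the meridian $\mu$ to a matrix with eigenvalues $e^{\pm i\theta}$. Then $|\sigma_\omega(T)|>\nu_\omega(T)$ for $\omega=e^{2i\theta}$.
\end{lemma}

\begin{proof}
The group is $\langle g,h\mid g^a=h^b\rangle$, and $\mu=g^uh^v$ with $ub+va=1$. The central element $g^a$ maps to $\pm1$. So the images of $g^u$ and $h^v$ do not commute, and their angles $\theta_1,\theta_2\in(0,\pi)$ are multiples of $\pi/a$ and $\pi/b$. It follows that
\[
\cos(\theta_1+\theta_2)<\cos\theta<\cos(\theta_1-\theta_2).
\]
The angles $\theta_1\pm\theta_2$ are multiples of $\pi/ab$ but not of $\pi$. After conjugating $\omega$ if necessary, we therefore have $\omega=e^{2\pi ix}$ with $1/ab<x\leq1/2$.

Let $S=\{j/a+k/b: 0<j<a,\ 0<k<b\}$. The signature formula for torus knots \cite{Lit} gives
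\[
\tfrac12(\sigma_\omega+\nu_\omega)=\#\big(S\cap(0,x]\big)-\#\big(S\cap(1,1+x)\big).
\]
The first term counts the integers $n=jb+ka\leq abx$ with $j,k\geq1$. The second counts the gaps of the semigroup $\langle a,b\rangle$ that are smaller than $abx$.

Each such $n$ has $j<a/2$. So there is a unique $n'$ with $n-a<n'<n$ and $n'\equiv-n\pmod a$. The smallest semigroup element congruent to $n'$ modulo $a$ is $(a-j)b>ab/2$, so $n'$ is a gap. The map $n\mapsto n'$ is injective. It misses the gap $1<abx$, because $n'>b$. Hence $\sigma_\omega+\nu_\omega<0$.
\end{proof}

For $m>n$, abelianizing the last $m-n$ summands of the companion gives a surjection from the group of $P(mT)$ to that of $P(nT)$. We use it to regard $\cR(P(nT))$ as a subset of $\cR(P(mT))$.

\begin{lemma}\label{lem:components}
Let $T=T_{a,b}$, with $ab$ sufficiently large in terms of $P$. Every $\rho\in\cR(P(mT))$ is non-abelian on the group of some summand $T$. Moreover, $\cR(P(nT))$ is open and closed in $\cR(P(mT))$ for all $m>n$.
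\end{lemma}

\begin{proof}
A representation that is abelian on every summand factors through the group of $P(O)$, which is $\Z$. This proves the first claim.

Let $V$ be the solid torus containing $P$, with meridian $\mu$ and longitude $l$. Consider the representations of $\pi_1(V-P)$ that are traceless on meridians of $P$ and diagonal on $\partial V$. Let $L\subset S^1\times S^1$ be the set of pairs $(z,w)$ that occur as the upper left entries of the images of $\mu$ and $l$. This set is semialgebraic, and we claim that $\dim L\leq1$.

Otherwise there would be a smooth family of such representations parametrized by an open set of pairs $(z,w)$. Its partial derivatives are two classes in $H^1(V-P;\operatorname{ad}\rho)$ with non-zero cup product on $\partial V$. Their cup product on $\partial\nu(P)$ is zero, because the meridional trace is constant there. This contradicts Stokes' theorem.

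So some non-zero Laurent polynomial $F(z,w)$ vanishes on $L$. For all large $e$, neither of the polynomials $F(z,\pm z^{-e})$ is zero. Assume this holds for all $e\geq ab$.

If $\rho$ is non-abelian on a summand, it sends the longitude of that summand to $\pm\rho(\mu)^{-ab}$. Otherwise it sends that longitude to $1$. Thus $\rho(l)=\pm\rho(\mu)^{-jab}$ for some $1\leq j\leq m$. It follows that $\operatorname{tr}\rho(\mu)$ takes finitely many values on $\cR(P(mT))$. A torus knot group has finitely many conjugacy classes of $SU(2)$-representations with a given meridional trace. So the conjugacy class of the restriction to each summand is locally constant. In particular, being abelian on the last $m-n$ summands is an open and closed condition.
\end{proof}

\subsection{The index estimate}

\begin{lemma}\label{lem:drop}
Let $T$ be as in Lemma~\ref{lem:components}. If $r_0(P(nT))<\infty$ for some $n\geq1$, then $r_0(P(mT))<r_0(P(nT))$ for all large $m$.
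\end{lemma}

\begin{proof}
Fix an unknotting of $T$ by $u$ changes of positive crossings. Applying it to the last $m-n$ summands gives a cobordism $(W,S)$ from $P(mT)$ to $P(nT)$ as in (I2). Suppose that $r_0(P(mT))=r_0(P(nT))=r$. We will bound $m$.

\smallskip\noindent\emph{Step 1: instantons of small energy.}
Choose $0<\varepsilon<r$ so that neither knot has a critical value other than $-r$ in $[-r-\varepsilon,-r+\varepsilon]$. By \eqref{eq:r0}, there are chains $z_i=\delta_2(1)-\partial\alpha_i$ for $P(mT)$ with $\lev(\alpha_i)\leq o(1)$ and $\lev(z_i)<-r+\varepsilon$. Perturbed critical values approach unperturbed ones, so in fact $\lev(z_i)\leq-r+o(1)$.

By (I2), $\Phi_iz_i=\delta_2(1)-\partial\alpha_i'$ with $\lev(\alpha_i')\leq o(1)$. Since $r+\varepsilon>r_0(P(nT))$, we have $\lev(\Phi_iz_i)\geq-r-\varepsilon$ along a subsequence. Hence $\lev(\Phi_iz_i)\geq-r-o(1)$. So $(W,S)$, with cylindrical ends, carries index zero perturbed instantons $A_i$ with irreducible limits and energy tending to zero.

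There is no bubbling. After passing to a subsequence, the $A_i$ converge up to gauge on compact sets to a flat connection $A_\infty$, and their limits converge to points $\rho\in\cR(P(mT))$ and $\rho'\in\cR(P(nT))$. For large $i$, every slice of $A_i$ on an end is close to the set of flat connections. That set has finitely many components, so all slices on one end are close to the same component. Thus $\rho$ and $\rho'$ lie in the same components as the two restrictions of $A_\infty$.

\smallskip\noindent\emph{Step 2: a flat comparison connection.}
Read backwards, $W$ is built on $(S^3,P(nT))$ by attaching $u$ two-handles in each of $m-n$ disjoint solid tori. The cores of these solid tori are parallel copies of the meridian $\mu$ of the companion. The attaching circles are null-homotopic in them, and the surgeries turn each solid torus into $E(T)$. So $\pi_1(W-S)$ is the group of $P(nT)$, and the restriction of $A_\infty$ to the incoming end lies in $\cR(P(nT))\subset\cR(P(mT))$.

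By Lemma~\ref{lem:components}, $\rho$ also lies in $\cR(P(nT))$. It therefore extends to a flat connection $B$ on $(W,S)$. The outgoing restriction $\rho_B$ of $B$ lies in the same component of $\cR(P(nT))$ as $\rho'$.

Regard $(W,S)$ as an orbifold with isotropy $\Z/2$ along $S$. Let $\chi_B$ and $\sigma_B$ be its Euler characteristic and signature with coefficients in the flat bundle $\operatorname{ad}B$. Let $h^1$ denote the dimension of the corresponding first cohomology of an end. Both limits of $B$ are irreducible, so the index of the ASD operator at $B$, with small exponential decay weights, is given by the usual formula \cite{APS}:
\[
-\tfrac12(\chi_B+\sigma_B)-\tfrac12\big(h^1(\rho)+h^1(\rho_B)\big).
\]

Extend $B$ by a path in $\cR(P(nT))$ from $\rho_B$ to $\rho'$. By monotonicity, the spectral flow along such a path depends only on its endpoints. By compactness of $\cR(P(nT))$, it is bounded independently of $m$, and so is $h^1$ on this space. Next add short paths from $\rho$ and $\rho'$ to the limits of $A_i$. At each end this raises the index by an amount between $0$ and $h^1$. The resulting connection has the same limits as $A_i$ and has topological energy $o(1)$. By monotonicity, its index equals that of $A_i$ for large $i$, and so is zero. We conclude that
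\begin{equation}\label{eq:index}
|\chi_B+\sigma_B|\leq h^1(\rho)+C_n,
\end{equation}
where $C_n$ is independent of $m$.

\smallskip\noindent\emph{Step 3: the twisted homology.}
Let $A(t)$ be the $u\times u$ equivariant intersection matrix of the handles in one solid torus, in the orientation of $W$. Then $A(1)=-I$, and $A(t)$ presents the Blanchfield form of $T$ up to sign. For $\omega\neq1$ on the unit circle, $A(\omega)$ has nullity $\nu_\omega(T)$, and $\sign A(\omega)-\sign A(1)=\pm\sigma_\omega(T)$; see for example \cite{BF}.

Let $e^{\pm i\theta}$ be the eigenvalues of $\rho(\mu)$, and put $\omega=e^{2i\theta}$. On each solid torus, $\operatorname{ad}B$ splits as $\R\oplus\mathbb{C}_\omega$. The handles give spherical classes that span $H_2(W;\operatorname{ad}B)$ modulo classes from the outgoing end. On their span, the intersection form is $m-n$ copies of $A(1)\oplus A(\omega)$, with the second summand viewed as a real form. Hence
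\[
\chi_B=3u(m-n),\qquad \sigma_B=(m-n)\big({-3u}\pm2\sigma_\omega(T)\big).
\]
The inclusion of the outgoing end is an isomorphism on twisted $H_1$. The exact sequence of $W$ relative to its incoming end therefore gives
\[
h^1(\rho)\leq h^1(\rho_B)+2(m-n)\nu_\omega(T).
\]
Substituting into \eqref{eq:index}, we obtain
\[
2(m-n)\big(|\sigma_\omega(T)|-\nu_\omega(T)\big)\leq C_n',
\]
with $C_n'$ independent of $m$. By Lemma~\ref{lem:components}, $\rho$ is non-abelian on some summand $T$, and the meridian of that summand is $\mu$. By Lemma~\ref{lem:torus}, $|\sigma_\omega(T)|-\nu_\omega(T)\geq1$. This bounds $m$.
\end{proof}

\subsection{Completion of proof}

\begin{proof}[Proof of Theorem~\ref{thm:inst}]
By (I3), after replacing $P$ and $K_0$ by $-P$ and $-K_0$ if necessary, we have $r_0(P(K_0))<\infty$.

Write $K_0$ as the closure of a braid $\gamma\sigma_1\cdots\sigma_{a-1}$ on $a\geq2$ strands, with $\gamma$ pure. The full twist $\Delta^2$ is central and is a product of all the standard generators of the pure braid group, each of which is conjugate to $\sigma_1^2$. So for large $k$, the braid $\Delta^{2k}\gamma^{-1}$ is a product of conjugates of $\sigma_1^2$. Hence $K_0$ is obtained from $T=T_{a,ka+1}$ by changing positive crossings. Take any such $k$ that is also large enough for Lemma~\ref{lem:components}.

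By \eqref{eq:mono}, $r_0(P(T))<\infty$, and $r_0(-P(nT))=\infty$ for all $n\geq1$. Lemma~\ref{lem:drop} gives $n_1<n_2<\cdots$ such that the knots $J_j=P(n_jT)$ satisfy
\[
\infty>r_0(J_1)>r_0(J_2)>\cdots.
\]
We finish as in \cite{NST}. A nontrivial relation can be written as $cJ_j=\sum_{i<j}c_iJ_i$ with $c>0$. Then
\[
J_j=\sum_{i<j}c_iJ_i+(c-1)(-J_j).
\]
Every summand on the right has $r_0$ strictly greater than $r_0(J_j)$, which contradicts (I1). So the $J_j$ are linearly independent.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:wh}]
By mirroring, we may assume that the clasp is positive. The knot $D^k(O)$ is trivial, and $D^k(T_{2,3})$ is strongly quasipositive with slice genus one \cite{Rud}. So $\tilde s(D^k(T_{2,3}))=1$ by \cite[Corollary 1.2]{DISST}, and Theorem~\ref{thm:inst} applies.
\end{proof}

\end{document}
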